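# A short proof of the symplectic classification of $A_k$ singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martynchuk and Vũ Ngọc classified germs of area forms relative to the Hamiltonian $y^2\pm x^k$, in the smooth and real-analytic categories. We give a short proof that treats both categories together. An average in the variable $y$ reduces the cohomological equation to a single non-singular integration. This gives the normal form by a closed formula, with no convergence estimates and no asymptotic analysis of period integrals. The formula holds for $y^2+V(x)$ with any potential $V$. We also correct one uniqueness clause of the original statement.

## 1. Statement and background

Let $\mathcal O_n$ be the ring of germs at $0\in\mathbb R^n$ of either $C^\infty$ or real-analytic functions. All objects are germs in the chosen category. A germ is *flat* if its Taylor series at $0$ vanishes, so in the analytic category flat means zero.

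By definition, a Hamiltonian with an $A_{k-1}$ singularity can be written, up to an additive constant, as
$$H=y^2+\sigma x^k,\qquad k\ge2,\quad \sigma=\pm1 .$$
So classifying pairs $(H,\omega)$ means classifying $\omega$ with this $H$ fixed. The map $y\mapsto-y$ preserves $H$ and reverses orientation. We may therefore restrict to forms $\omega=g\,dx\wedge dy$ with $g(0)>0$, which we call *area forms*.

Suppose $\phi^*\omega=\tilde\omega$ for a diffeomorphism germ $\phi$ of $(\mathbb R^2,0)$. We call $\omega$ and $\tilde\omega$

- *$H$-equivalent* if $H\circ\phi=H$;
- *fibre-equivalent* if $d(H\circ\phi)\wedge dH=0$.

The fibre-equivalences we construct all satisfy $H\circ\phi=\kappa\circ H$ for a diffeomorphism germ $\kappa$ of $(\mathbb R,0)$. Thus the results also hold under that stricter definition.

The *compact case* is the case where $k$ is even and $\sigma=1$. There the *action* of $\omega$ is the germ $I_\omega(h)=\int_{H\le h}\omega$, $h\ge0$. Throughout, $\varepsilon$ denotes a sign with $\varepsilon^k=1$, so $\varepsilon=1$ when $k$ is odd.

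**Theorem 1.** *The following hold in both categories.*

**(a)** *Every area form is $H$-equivalent to a form*
$$d(f\,dy),\qquad f=\sum_{i=1}^{k-1}x^if_i(x^k),\quad f_i\in\mathcal O_1,\quad f_1(0)>0 .$$
*Two such forms are $H$-equivalent if and only if, for some $\varepsilon$, the germ $\tilde f(x)-\varepsilon f(\varepsilon x)$ is flat and, in the compact case, even.*

**(b)** *Every area form is $H$-equivalent to a form*
$$\omega_c=\sum_{i=0}^{k-2}x^ic_i(H)\,dx\wedge dy,\qquad c_i\in\mathcal O_1,\quad c_0(0)>0 .$$
*The forms $\omega_c$ and $\omega_{\tilde c}$ are $H$-equivalent if and only if*
$$\text{for some }\varepsilon,\text{ all the germs }\tilde c_i-\varepsilon^ic_i\text{ are flat}\tag{$*$}$$
*and, in the compact case, the two forms have the same action.*

**(c)** *Every area form is fibre-equivalent to a form $\omega_c$ with $c_0=1$. Two such forms are fibre-equivalent if and only if $(*)$ holds.*

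This covers the six classification theorems of [MV, §§3–4]. In the smooth compact case with $k\ge4$, the uniqueness clauses printed there omit some relations among flat functions. Theorem 1 includes these relations, and §5 shows that they are needed.

### Previous results

The case $k=2$ is the isochore Morse lemma of Colin de Verdière and Vey [CV]. Françoise [F1, F2] obtained normal forms for isolated holomorphic singularities by means of relative cohomology. Roche [R] studied real relative cohomology. The cusp $k=3$ was treated in [BGK] in the analytic category and in [KM] in the smooth one. More recently, Kudryavtseva [K] classified analytic universal unfoldings.

The only proof of the full real classification that I know is that of [MV]. Its main work is to solve the cohomological equation, which it does in three different ways.

1. In the analytic case it eliminates monomials recursively and proves convergence by Beta-function estimates.
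2. In the smooth non-compact cases it adds an asymptotic analysis of singular action integrals and a proof of $C^n$ regularity for each $n$. For even $k$ it also glues solutions over four sectors.
3. In the smooth compact case it solves $k-1$ Abel equations and gives a second $C^n$ regularity argument.

### What is new

We replace all three arguments by the next theorem, which follows from a single identity. Let $V\in\mathcal O_1$ be any germ with $V(0)=0$, and put
$$H=y^2+V(x),\qquad X=2y\,\partial_x-V'(x)\,\partial_y,\qquad (Mg)(x,y)=\frac1\pi\int_0^\pi g(x,y\cos\theta)\,d\theta .$$
Write $g\equiv\tilde g$ if $g-\tilde g\in X\mathcal O_2$. A *first integral* is a germ $W\in\mathcal O_2$ with $XW=0$. A *trace* is the restriction $W(x,0)$ of a first integral.

**Theorem 2.**

(i) *Given $g\in\mathcal O_2$, choose $G\in\mathcal O_2$ with $Mg=G(x,y^2)$. Then $g\equiv F'(x)$, where*
$$F(x)=\int_0^xG\big(s,\,V(x)-V(s)\big)\,ds .\tag{1}$$
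*If $g$ is flat, so is $F$.*

(ii) *For $f\in\mathcal O_1$, we have $f'(x)\equiv0$ if and only if $f$ is a trace.*

Here $V$ may be flat or have non-isolated critical points. As a by-product, the "kinetic plus potential energy" theorem of [MV] extends to every critical point with non-zero Hessian (Corollary 7).

### Credits and tools

We use Moser's path method [M]. The integration (4) below appears in [KM, MV]. The rescaling isotopy in Lemma 5 and the maps $\Psi_\kappa$ in §4 come from [MV]. Lemma 3 is Abel's classical inversion, which [MV] applies to period integrals. Our point is to apply it to the differential equation itself. A holomorphic precedent is the classical fact that adding a square to a function acts on periods by half-integration (see [AGV]). Everything we need from this list is proved below.

Beyond calculus, Theorems 1 and 2 use only these standard facts.

- **Borel's lemma.** Every formal power series is the Taylor series of a smooth germ.
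- **Whitney's lemma** [W]. A germ in $\mathcal O_2$ that is even in $y$ equals $G(x,y^2)$ for some $G\in\mathcal O_2$. Hence a germ odd in $y$ equals $2y\,G(x,y^2)$ for some $G$.
- If $f\in\mathcal O_1$ is flat, then $h\mapsto f(\pm|h|^{1/n})$ is smooth and flat. This follows from the chain rule.

## 2. The cohomological equation

For $a>0$ define
$$(A_ac)(r)=\int_0^1c(tr)\,t^{a-1}(1-t)^{-1/2}\,dt .$$

**Lemma 3.** *The operator $A_a$ is a bijection of $\mathcal O_1$, and of $\mathcal O_2$ when it acts in one variable. It multiplies each Taylor coefficient by a positive number. If $A_ac$ vanishes for small $r\ge0$, so does $c$.*

*Proof.* Let $B$ be Euler's Beta function. We have $A_ar^n=B(a+n,\frac12)\,r^n$ and $B(s,\frac12)B(s+\frac12,\frac12)=\pi/s$. Hence
$$N=\tfrac1\pi A_{a+1/2}\circ(r\partial_r+a)$$
is a two-sided inverse of $A_a$ on polynomials. The compositions $NA_a$ and $A_aN$ are continuous from $C^1[-\delta,\delta]$ to $C^0[-\delta,\delta]$, so by density they are the identity on all $C^1$ functions. Both $A_a$ and $N$ preserve smoothness and analyticity, also with a parameter. Their values at $r$ involve the argument only on the segment from $0$ to $r$. ∎

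**Proof of Theorem 2.** In this proof "even" and "odd" refer to the variable $y$. Note that $X$ reverses parity.

The operator $M$ kills odd germs and preserves restrictions to $y=0$. It commutes with $\partial_x$ and with multiplication by functions of $x$. On even germs it is $\frac1\pi A_{1/2}$ in the variable $r=y^2$, as the substitution $t=\cos^2\theta$ shows. By Whitney's lemma and Lemma 3, **$M$ is a bijection on even germs**. Consequently every even germ $W$ can be written as
$$W=M(f+2yu),\qquad f(x)=W(x,0),\quad u\text{ odd}.\tag{2}$$

For any $u\in\mathcal O_2$,
$$\partial_yM(yu)-y\,M(\partial_yu)=\frac1\pi\int_0^\pi\frac{d}{d\theta}\big[\sin\theta\;u(x,y\cos\theta)\big]\,d\theta=0 .$$
Therefore $XM(yu)=2yM(y\,\partial_xu)-V'yM(\partial_yu)=yM(Xu)$. This gives the key identity
$$\boxed{\,X\,M(f+2yu)=2y\,M(f'+Xu)\,}\qquad(f\in\mathcal O_1,\ u\in\mathcal O_2).\tag{3}$$

(i) Since $XH=0$ and $Xx=2y$, for any $G\in\mathcal O_2$ the even germ
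$$W_G(x,y)=\int_0^xG\big(s,\,H(x,y)-V(s)\big)\,ds\qquad\text{satisfies}\qquad XW_G=2y\,G(x,y^2).\tag{4}$$
So every odd germ lies in $X\mathcal O_2$, and we may assume that $g$ is even.

Take $G$ as in the statement. Then $W_G(x,0)=F(x)$, so (2) gives $W_G=M(F+2yu)$ with $u$ odd. By (4) and (3),
$$2y\,Mg=XW_G=2y\,M(F'+Xu).$$
Both $g$ and $F'+Xu$ are even, so $g=F'+Xu$. If $g$ is flat, then so are $Mg$, $G$ and $F$.

(ii) If $f'+Xu=0$, then by (3) the germ $M(f+2yu)$ is a first integral with trace $f$. Conversely, let $f$ be the trace of a first integral $W$. The even part of $W$ is a first integral with the same trace. Write it in the form (2). Then (3) gives $M(f'+Xu)=0$, so $f'+Xu=0$. ∎

## 3. First integrals and Moser's method

From now on $V=\sigma x^k$. Put $\delta_t(x,y)=(t^2x,t^ky)$, so that $H\circ\delta_t=t^{2k}H$. We use the following division property, which also holds with parameters.

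> **(D)** A vector field $Z$ with $ZH=0$ equals $vX$ for some $v\in\mathcal O_2$.

Indeed, let $Z=a\partial_x+b\partial_y$ with $aV'+2yb=0$. Then $a(x,0)=0$, so $a=2yv$, and then $b=-V'v$.

**Lemma 4.**

(i) *Every first integral $W$ equals $W(0)+\mu H$ for a first integral $\mu$. Moreover, $W-m(H)$ is flat for some $m\in\mathcal O_1$.*

(ii) *A germ $f\in\mathcal O_1$ is a trace if and only if its Taylor series is a series in $x^k$ and, in the compact case, $f$ is even.*

*Proof.* (i) Applying (D) to $W_y\partial_x-W_x\partial_y$ gives $dW=v\,dH$. Then $dv\wedge dH=0$, so $v$ and all the $v\circ\delta_t$ are first integrals. Integrating $\frac d{dt}(W\circ\delta_t)$ gives
$$W-W(0)=H\int_0^12k\,t^{2k-1}\,(v\circ\delta_t)\,dt ,$$
which is the first claim. By iteration, the Taylor series of $W$ is a series in $H$. So we may take any $m$ such that $m(y^2)$ is the even part of $W(0,y)$.

(ii) The conditions are necessary by (i), and because in the compact case the level curves of $H$ are connected.

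Conversely, suppose they hold. Each germ $m(V)$ is the trace of $m(H)$. Subtracting a suitable one (using Borel's lemma in the smooth category), we may assume that $f$ is flat. This settles the analytic category. In the smooth category there are three cases.

- If $k$ is odd, then $f=m(V)$ with $m(h)=f\big((\sigma h)^{1/k}\big)$.
- In the compact case $f$ is even, so $f=m(V)$ with $m(h)=f(|h|^{1/k})$.
- If $k$ is even and $\sigma=-1$, put $m_\pm(h)=f(\pm|h|^{1/k})$ for $h\le0$ and $m_\pm(h)=0$ for $h\ge0$. Both $m_\pm(H)$ vanish to infinite order along $x=0$, where $H\ge0$. So setting $W=m_\pm(H)$ on $\pm x\ge0$ defines a smooth first integral with trace $f$. ∎

**Lemma 5.** *Area forms $g\,dx\wedge dy$ and $\tilde g\,dx\wedge dy$ are $H$-equivalent if and only if $\tilde g\equiv g(\varepsilon x,\varepsilon y)$ for some $\varepsilon$.*

*Proof.* Since $X$ is divergence-free,
$$L_{vX}(g\,dx\wedge dy)=X(gv)\,dx\wedge dy .\tag{5}$$

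*If.* The map $\varepsilon\,\mathrm{id}$ preserves $H$, so we may assume $\tilde g=g+Xu$. Put $g_t=g+tXu$. The vector field $-(u/g_t)X$ vanishes at the origin, so its flow $\phi_t$ is defined near the origin for $0\le t\le1$. This flow preserves $H$, and by (5) the form $\phi_t^*(g_t\,dx\wedge dy)$ does not depend on $t$.

*Only if.* Let $\phi=(P,Q)$ be an $H$-equivalence. We join it to $\varepsilon\,\mathrm{id}$ through $H$-preserving maps. We have $P\circ\delta_t=O(t^2)$, and hence
$$(Q\circ\delta_t)^2=t^{2k}H-\sigma(P\circ\delta_t)^k=O(t^{2k}).$$
By Taylor's formula in $t$, the family
$$\phi_t=\delta_t^{-1}\circ\phi\circ\delta_t=(t^{-2}P\circ\delta_t,\ t^{-k}Q\circ\delta_t)$$
extends smoothly (respectively analytically) to $t=0$. Each $\phi_t$ preserves $H$ and has Jacobian $(\det D\phi)\circ\delta_t>0$. The components of $\phi_0$ are polynomials of weights $2$ and $k$, where $x$ has weight $2$ and $y$ has weight $k$.

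If $k\ge3$, then $\phi_0=(ax,\ by+ex^{k/2})$, with $e=0$ for odd $k$. The equation $H\circ\phi_0=H$ forces $b^2=1$, $e=0$ and $a^k=1$. Since $ab>0$, we get $\phi_0=\varepsilon\,\mathrm{id}$. If $k=2$, then $\phi_0$ lies in $SO(2)$ or $SO(1,1)$, and a second path in that group joins it to $\pm\mathrm{id}$.

Along any such path, put $Z_t=(D\phi_t)^{-1}\partial_t\phi_t$, so that $\partial_t\phi_t^*=L_{Z_t}\phi_t^*$. Then $Z_tH=0$, so $Z_t=v_tX$ by (D). By (5), the density $g_t$ of $\phi_t^*(g\,dx\wedge dy)$ satisfies $\partial_tg_t=X(g_tv_t)$. Integrating in $t$ gives $\tilde g\equiv g(\varepsilon x,\varepsilon y)$. ∎

**Lemma 6.** *Let $\omega,\tilde\omega$ be area forms whose difference is flat. In the compact case, assume also that $I_\omega=I_{\tilde\omega}$. Then they are $H$-equivalent.*

*Proof.* By Theorem 2(i), $\tilde\omega-\omega=(F'+Xu)\,dx\wedge dy=d(F\,dy+u\,dH)$ with $F$ flat. In the compact case, put $D(r)=F(|r|^{1/k})-F(-|r|^{1/k})$. Stokes' formula gives
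$$0=\oint_{H=h}F\,dy=\int_{-\sqrt h}^{\sqrt h}D(h-y^2)\,dy=\sqrt h\,(A_1D)(h),$$
so $F$ is even by Lemma 3. Thus in all cases $F$ is a trace, by Lemma 4(ii). Now apply Theorem 2(ii) and Lemma 5. ∎

## 4. Proof of Theorem 1

### Part (a)

Given $g$, take $F$ from (1). Sort the Taylor series of $F$ by exponents modulo $k$, using Borel's lemma in the smooth category. This gives $f=\sum_{i=1}^{k-1}x^if_i(x^k)$ such that the Taylor series of $F-f$ is a series in $x^k$. In the compact case the odd part of $F-f$ is flat, hence of the form $x\,m(x^k)$, and we add $m$ to $f_1$.

Now $F-f$ is a trace by Lemma 4(ii), so $g\equiv F'\equiv f'$ by Theorem 2. Since $X$ vanishes at the origin, $f_1(0)=g(0)>0$. By Lemma 5, $g\,dx\wedge dy$ is $H$-equivalent to $d(f\,dy)$.

By Lemma 5 and Theorem 2(ii), two normal forms are $H$-equivalent exactly when $\tilde f(x)-\varepsilon f(\varepsilon x)$ is a trace for some $\varepsilon$. The Taylor series of this germ contains no power of $x^k$. So Lemma 4(ii) gives the stated criterion. ∎

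### Part (b)

Put $\alpha_i=(i+1)/k$ and $\gamma_i=\alpha_i+\frac12$. We evaluate (1) for $g=x^ic_i(H)$, taking
$$G(x,r)=\frac{x^i}\pi\int_0^1\frac{c_i(V(x)+\tau r)}{\sqrt{\tau(1-\tau)}}\,d\tau .$$
Substitute $s=xz^{1/k}$ and $t=z+(1-z)\tau$, and then integrate over $z$:
$$F(x)=\frac{x^{i+1}}{k\pi}\iint_{0<z<t<1}\frac{z^{\alpha_i-1}\,c_i(tV(x))}{\sqrt{(t-z)(1-t)}}\,dz\,dt=\frac{B(\alpha_i,\frac12)}{k\pi}\,x^{i+1}\,(A_{\gamma_i}c_i)(V(x)).$$
Hence $\omega_c$ is $H$-equivalent to the normal form $d(f\,dy)$ with
$$f_{i+1}(r)=\frac{B(\alpha_i,\frac12)}{k\pi}\,(A_{\gamma_i}c_i)(\sigma r).\tag{6}$$
By Lemma 3, (6) is a bijection between the tuples $(c_i)$ and $(f_{i+1})$. So existence follows from (a).

The stated conditions are sufficient: pull $\omega_c$ back by $\varepsilon\,\mathrm{id}$ and apply Lemma 6. Equality of the actions is clearly necessary. For the necessity of $(*)$ we prove slightly more, for use in (c).

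> **(†)** If a diffeomorphism germ $\chi$ preserves $H$ and $\chi^*\omega_c-\omega_{\tilde c}$ is flat, then $(*)$ holds.

Let $f,\tilde f$ correspond to $c,\tilde c$ under (6). By Lemma 5, $\big(\tilde f(x)-\varepsilon f(\varepsilon x)\big)'$ is congruent to a flat germ for some $\varepsilon$. By Theorem 2, $\tilde f(x)-\varepsilon f(\varepsilon x)$ is therefore a trace plus a flat germ. Its Taylor series contains no power of $x^k$, so it is flat by Lemma 4(ii). Thus every $\tilde f_{i+1}-\varepsilon^if_{i+1}$ is flat. By (6) and Lemma 3, this is $(*)$. ∎

### Part (c)

For $\mu\in\mathcal O_2$ with $\mu(0)>0$, the diffeomorphism germ $\psi_\mu=(\mu^{1/k}x,\ \mu^{1/2}y)$ satisfies $H\circ\psi_\mu=\mu H$. For $\kappa(h)=h\lambda(h)$ with $\lambda(0)>0$, put $\Psi_\kappa=\psi_{\lambda(H)}$. Then $H\circ\Psi_\kappa=\kappa(H)$ and $\Psi_\kappa^{-1}=\Psi_{\kappa^{-1}}$.

Let $\eta=\frac1kx\,dy-\frac12y\,dx$. Let $b_i(h)=\int_0^1t^{\gamma_i-1}c_i(th)\,dt$, which is equivalent to $c_i=\gamma_ib_i+hb_i'$. Direct computation gives
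$$\omega_c=d\Big(\sum_i b_i(H)\,x^i\eta\Big),\qquad \Psi_\kappa^*(x^i\eta)=\lambda(H)^{\gamma_i}\,x^i\eta .$$
So $\Psi_\kappa^*\omega_c$ is again a form as in (b), with $b_i$ replaced by $\lambda^{\gamma_i}\cdot(b_i\circ\kappa)$. In particular, the diffeomorphism germ
$$\nu_c(h)=h\,\big(\gamma_0b_0(h)\big)^{1/\gamma_0}$$
is replaced by $\nu_c\circ\kappa$. Note that $c_0=1$ if and only if $\nu_c=\mathrm{id}$, and that the same equivalence holds for Taylor series.

*Existence.* Apply (b), and then $\Psi_\kappa$ with $\kappa=\nu_c^{-1}$. For $k=2$ there is only one normal form, so assume from now on that $k\ge3$.

*Necessity of $(*)$.* Let $c_0=\tilde c_0=1$, and let $\phi^*\omega_c=\omega_{\tilde c}$ be a fibre-equivalence. By Lemma 4(i), $H\circ\phi=\mu H$, where $\mu-\lambda(H)$ is flat for some $\lambda\in\mathcal O_1$. The Hessians of $H$ and $H\circ\phi$ at $0$ are both non-zero and positive semidefinite, so $\mu(0)>0$. Put $\kappa(h)=h\lambda(h)$.

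The map $\chi=\phi\circ\psi_\mu^{-1}$ preserves $H$. The form $\chi^*\omega_c=(\psi_\mu^{-1})^*\omega_{\tilde c}$ differs by a flat form from
$$\omega_{\bar c}:=\Psi_{\kappa^{-1}}^*\,\omega_{\tilde c}.$$
By (†), all the germs $\bar c_i-\varepsilon^ic_i$ are flat for some $\varepsilon$. The case $i=0$ shows that $\nu_{\bar c}=\kappa^{-1}$ is the identity up to a flat germ. Hence all the $\bar c_i-\tilde c_i$ are flat, and $(*)$ follows.

*Sufficiency of $(*)$.* After applying $\varepsilon\,\mathrm{id}$, we have forms $\omega=g\,dx\wedge dy$ and $\tilde\omega$ with flat difference. By Lemma 6, only the smooth compact case remains, and there we must match the actions. For $t\ge0$, rescaling by $\delta_t$ gives
$$I_\omega(t^{2k})=j_\omega(t)^{k+2},\qquad\text{where}\quad j_\omega(t)=t\Big(\int_{H\le1}g\circ\delta_t\;dx\,dy\Big)^{1/(k+2)} .$$
The germs $j_\omega$ and $j_{\tilde\omega}$ are diffeomorphisms of $(\mathbb R,0)$ with the same Taylor series. So $j_\omega^{-1}\circ j_{\tilde\omega}(t)=t\rho(t)$ with $\rho-1$ flat. Put
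$$\kappa(h)=h\,\rho\big(|h|^{1/(2k)}\big)^{2k}.$$
Then $\kappa-\mathrm{id}$ is smooth and flat, so $\Psi_\kappa^*\omega-\tilde\omega$ is flat. The action of $\Psi_\kappa^*\omega$ is $I_\omega\circ\kappa=I_{\tilde\omega}$. Lemma 6 completes the proof. ∎

## 5. Two complements

### Arbitrary potentials

For $A_k$ singularities, the following statement appears in the introduction of [MV]. Our proof needs no finite-type hypothesis.

**Corollary 7.** *Let $K$ be a smooth or analytic germ on a symplectic surface, with $K(0)=0$, $dK(0)=0$ and $d^2K(0)\ne0$. Then $K=\pm\big(p^2+U(q)\big)$ in some Darboux coordinates $(q,p)$ of the same regularity.*

*Proof.* By the Morse lemma with a parameter, $\pm K=y^2+V(x)$ in some coordinates, with $V(0)=V'(0)=0$. We may assume that the symplectic form is $g\,dx\wedge dy$ with $g(0)>0$. By Theorem 2, $g\equiv F'$. The flow argument in the "if" part of Lemma 5 uses only $V'(0)=0$. So a $K$-preserving change of coordinates makes the form equal to $dF\wedge dy$. Take $q=F(x)$ and $p=y$. ∎

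### The smooth compact case

In [MV, §4], the germs $f_1,f_3,\dots$, and likewise $c_0,c_2,\dots$, are listed as separate invariants in the smooth compact case. For $k\ge4$ this is not literally true. Let $e(r)=\exp(-1/r^2)$.

- The choice $f_1=1+|r|^{2/k}e(r)$, $f_3=-e(r)$, with all other $f_i=0$, gives $f=x$. So does the choice $f_1=1$ with all other $f_i=0$. Through (6), this also gives $H$-equivalent forms $\omega_c$ whose germs $c_2$ differ on $h\ge0$. The invariant germ is the odd part of $f$ taken as a whole, or, in (b), the action.
- By Theorem 1(c), the forms $dx\wedge dy$ and $(1+x^2e(H))\,dx\wedge dy$ are fibre-equivalent. Under fibre-equivalence, only Taylor series are invariants.

Apart from this correction and the explicit normalisation $g(0)>0$, Theorem 1 is the classification stated in [MV].
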